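# Uniform-in-time error bounds and the limiting mesh of an energy-stable parametric finite element method for anisotropic surface diffusion and solid-state dewetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the energy-stable parametric finite element method (ES-PFEM) of Li and Bao in its original fully discrete, piecewise linear form. We treat closed curves under anisotropic surface diffusion and open curves with moving contact points, as in solid-state dewetting. For a smooth solution and a small time step $\tau\ge h^2/\lambda_0$, with $\lambda_0>0$ depending on the solution, we prove that the mesh ratio stays bounded and that the error in the Hausdorff and manifold distances is $O(\tau+h^2)$. If the solution tends to a Wulff or Winterbottom shape, both bounds hold for all time, the error bound up to translations. We also determine the limiting mesh: its edge lengths are asymptotically proportional to $(\gamma+\gamma'')^{1/3}$, where $\gamma(\theta)$ is the surface energy. This proves the asymptotic mesh quasi-equal distribution observed by Li and Bao and identifies its constant. With the usual stabilizing function, the results cover every smooth weakly anisotropic surface energy.

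## 1. Introduction

Well below its melting point, a solid changes shape mainly by the migration of atoms along its surface. Mullins [16] modeled this process as surface diffusion. For a crystal the surface energy depends on the orientation, which leads to anisotropic surface diffusion [7]. The same mechanism drives the retraction of a thin film on a substrate, known as solid-state dewetting [18].

Let $\Gamma(t)=Y(\mathbb I,t)$ be a clockwise oriented closed curve with arc length $s$. Its tangent is $\mathbf t=(\cos\theta,\sin\theta)^T$, its outward normal is $\mathbf n=J\mathbf t$, where $J$ is the rotation by $\pi/2$, and its curvature is $\kappa=-\theta_s$. The surface energy $\gamma(\theta)$ is smooth, positive, $2\pi$-periodic and weakly anisotropic, i.e. the surface stiffness $g:=\gamma+\gamma''$ is positive. Anisotropic surface diffusion is the flow
$$
\mathbf n\cdot Y_t=\mu_{ss},\qquad \mu\,\mathbf n=-\partial_s\xi(\theta),\qquad \xi:=\gamma\mathbf t+\gamma'\mathbf n-\sigma\mathbf e_1, \tag{1.1}
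$$
with $\mathbf e_1=(1,0)^T$ and $\sigma=0$. Since $\xi'=g\mathbf n$, we have $\mu=g\kappa$.

In solid-state dewetting, $\Gamma(t)$ is an open curve above the $x$-axis, joining two contact points $x_c^l<x_c^r$ on this axis, and $\sigma$ is a material constant. With a mobility $\eta>0$, the conditions at the contact points are
$$
\mu_s=0,\qquad \dot x_c^l=\eta\,\xi\cdot\mathbf e_1,\qquad \dot x_c^r=-\eta\,\xi\cdot\mathbf e_1. \tag{1.2}
$$
Both problems conserve the enclosed area $A$ and dissipate the energy $W=\int\xi\cdot\mathbf t\,ds$. Their equilibria are translates of the curve $\theta\mapsto\mu_\infty^{-1}J\xi(\theta)$, with a constant $\mu_\infty>0$. This curve is the Wulff shape, and its part above the substrate is the Winterbottom shape.

For $\gamma\equiv1$, Barrett, Garcke and Nürnberg (BGN) [6] introduced a linear, energy-stable parametric finite element method whose nodes move tangentially. Li and Bao [14] extended it to (1.1)–(1.2) by means of a surface energy matrix, and further matrices were proposed in [3, 4]. The experiments in [14] suggest three properties of this ES-PFEM: the error is $O(\tau+h^2)$, the area loss stays of that order for all time, and the mesh ratio tends to a constant, so that no remeshing is needed.

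To our knowledge none of these has been proved. Error bounds for surface diffusion are known for other schemes, such as those for graphs [8] or with a prescribed tangential velocity [9]. For curve shortening flow, Bai and Li [2] analyzed a stabilized BGN method of degree at least two. The original BGN method for that flow was recently treated by Rao [17] for $h\le c\tau^2$, and by Li [12] for $\tau=h^2$ under regularity and existence assumptions; see [13] for surfaces and high-order elements. These BGN results concern an isotropic second-order flow without boundary on a bounded time interval. As for the mesh, equidistribution as $t\to\infty$ was shown in [5, 19] for $\gamma\equiv1$, assuming that the polygons converge to a nondegenerate one.

The aim of this paper is to prove all three properties, for closed curves and for dewetting, when $h^2\le\lambda_0\tau$. In particular, as $h\to0$ the limiting mesh ratio tends to
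$$
R_\gamma:=\left(\frac{\max g}{\min g}\right)^{1/3}, \tag{1.3}
$$
where the extrema are taken over the orientations of the equilibrium. Following [1, 2], we measure the error by projecting the nodes onto the exact curve. The main new ingredients are an a priori bound for the discrete velocity and an evolution equation for the edge lengths. Near equilibrium this equation resembles that of a one-dimensional viscous gas, and we bound its solution by adapting an idea of Kazhikhov and Shelukhin [11].

Section 2 recalls the method and states the results. Section 3 estimates the discrete velocity and the mesh, and Section 4 bounds the error on finite time intervals. Section 5 treats the long-time behavior of closed curves, and Section 6 extends it to dewetting. Section 7 concludes.

## 2. The ES-PFEM and its properties

In this section, we write the method in nodal form and state the main results. We take $\mathbb I=\mathbb R/\mathbb Z$ for closed curves and $\mathbb I=[0,1]$ for open curves.

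### 2.1. The full-discretization

Let $h=1/N$ and $t_m=m\tau$. The polygon $\Gamma^m$ has nodes $X_j=X_j^m$ and edges $X_j-X_{j-1}=\ell_j\mathbf t(\theta_j)$, $1\le j\le N$. Its mesh ratio is $R^m=\max\ell_j/\min\ell_j$. We usually omit the index $m$, and superscripts $\pm$ refer to the levels $m\pm1$.

Nodal values are identified with piecewise linear functions on $\Gamma^m$. We write $(\cdot,\cdot)$ for the $L^2(\Gamma^m)$ product, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the $L^2$, $H^1$, $L^\infty$ norms. For an edge quantity $u$, set $[u]_j=u_{j+1}-u_j$ and $\{u\}_j=(u_j+u_{j+1})/2$ at interior nodes. The unweighted sequence norms are $|\cdot|_1$ and $|\cdot|_2$. Put $\omega_j=\{\ell\mathbf n\}_j$, where at a contact point the missing edge has length zero.

A vector field is *admissible* if it is horizontal at the contact points. Let $\langle V,\boldsymbol\psi\rangle=\eta^{-1}(V_0\cdot\boldsymbol\psi_0+V_N\cdot\boldsymbol\psi_N)$ for open curves and $\langle\cdot,\cdot\rangle=0$ for closed curves. For a constant $\alpha$ and a smooth periodic function $K(\theta)$, let
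$$
G(\theta)=\gamma\,\mathbf t\mathbf t^T+\gamma'(\mathbf n\mathbf t^T+\alpha\,\mathbf t\mathbf n^T)+K\,\mathbf n\mathbf n^T. \tag{2.1}
$$
Up to notation, this is the family of [4]. The matrix of [14] has $\alpha=-1$ and $K=\gamma$, and for $\gamma\equiv1$ it gives the BGN method.

The ES-PFEM starts from $X_j^0=Y(jh,0)$ and sets $X^{m+1}=X^m+\tau V$. The admissible field $V=V^m$ and the nodal function $\mu$ solve
$$
\sum_j(V_j\cdot\omega_j)\varphi_j+(\mu_s,\varphi_s)=0, \tag{2.2a}
$$
$$
\sum_j\mu_j\,\omega_j\cdot\boldsymbol\psi_j=(\xi+Z,\boldsymbol\psi_s)+\langle V,\boldsymbol\psi\rangle,\qquad Z:=\tau GV_s, \tag{2.2b}
$$
for all nodal $\varphi$ and all admissible nodal $\boldsymbol\psi$. Since $\xi+Z=G\partial_sX^{m+1}-\sigma\mathbf e_1$, these are the equations of [14, Sections 4 and 5]. Throughout we assume that
$$
G(\theta)z\cdot z>\tfrac12g(\theta)(z\cdot\mathbf n)^2\qquad\text{for all }\theta\text{ and }z\ne0. \tag{2.3}
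$$
For the matrix of [14] this means $\gamma''<\gamma$; the energy stability condition there implies $\gamma''\le\gamma$. For any weakly anisotropic $\gamma$, (2.3) holds when $K$ is large enough.

### 2.2. Error bounds and mesh distribution

A *smooth solution* is a solution $Y$ of (1.1), with (1.2) in the open case, which is smooth in $(\rho,t)$ and an embedding for each $t$. An open curve must meet the substrate only at its ends, and transversally. Let $\operatorname{dist}$ be the sum of the Hausdorff distance and the manifold distance, the latter being the area of the symmetric difference of the enclosed regions. Constants may depend on $Y,\gamma,G,\eta,\sigma$, but never on $h,\tau,m$.

**Theorem 2.1 (Finite time).** *Let $Y$ be a smooth solution on $[0,T]$.*

*(i) There are $\lambda_0,\tau_0,C>0$ such that, if*
$$
h^2\le\lambda_0\tau,\qquad\tau\le\tau_0, \tag{2.4}
$$
*then every step is uniquely solvable, the polygons are embedded, and*
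$$
R^m\le C,\qquad\operatorname{dist}(\Gamma^m,\Gamma(t_m))\le C(\tau+h^2)\qquad\text{for }t_m\le T.
$$

*(ii) For arbitrary $\lambda_0,R>0$ there are $\tau_0,C>0$ such that, under (2.4), the same conclusions hold up to level $m$ whenever $R^l\le R$ for all $l<m$.*

The choice $\tau=h^2/\lambda_0$ gives the order $h^2$, the best possible for polygons with $N$ edges. Part (ii) covers the choice $\tau=h^2$ of [14] under a condition that can be checked during the computation.

**Theorem 2.2 (Uniform-in-time bounds).** *Let $Y$ be a smooth solution on $[0,\infty)$. Assume that $Y-Y_\infty$ and its derivatives decay exponentially in time, where $Y_\infty$ is a regular parametrization of a Wulff or Winterbottom shape $\Gamma_\infty$. Then there are $\lambda_0,\tau_0,C>0$ such that, under (2.4), every step is uniquely solvable, the polygons are embedded, and for all $m\ge0$*
$$
R^m\le C,\qquad |A(\Gamma^m)-A(\Gamma(0))|+\inf_{\mathbf c}\operatorname{dist}(\Gamma^m,\Gamma(t_m)+\mathbf c)\le C(\tau+h^2).
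$$
*Here $\mathbf c$ ranges over all translations for closed curves, and over horizontal ones for open curves.*

The exponential rate is automatic if $\Gamma(t)\to\Gamma_\infty$ smoothly; see Remark 5.1. For the stability of circles under the isotropic flow, see [10].

**Theorem 2.3 (The limiting mesh).** *In the setting of Theorem 2.2, fix $h$ and $\tau$. Then $V^m\to0$ as $m\to\infty$. Modulo translations, every accumulation point of $(\Gamma^m)$ is a stationary polygon of (2.2) whose edges touch a Wulff shape at their midpoints. Its edge lengths satisfy*
$$
\ell_j=\Theta\,h\,g(\theta_j)^{1/3}\big(1+O(h^2)\big)
$$
*with $\Theta$ independent of $j$. Moreover, $\limsup_{m\to\infty}|R^m-R_\gamma|$ is at most $Ch^2$ for closed curves and at most $Ch$ for open curves. If $\gamma$ is constant, then $R^m\to1$.*

On a Wulff shape, $g^{-1/3}ds$ is a multiple of the affine arc length $\kappa^{1/3}ds$. The method therefore produces the distribution known from best approximation of convex bodies by polygons [15]. Computing $\gamma\pm\gamma''$ gives the following examples.

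**Corollary 2.1 ($k$-fold and ellipsoidal surface energies).** *For the matrix of [14], the theorems apply to the following energies, where $R_\gamma$ is given for closed curves:*

*(i) $\gamma=1+\beta\cos k(\theta-\theta_0)$ with $|\beta|<1/(1+k^2)$, for which $R_\gamma^3=\dfrac{1+(k^2-1)|\beta|}{1-(k^2-1)|\beta|}$;*

*(ii) $\gamma=\sqrt{1+\beta\cos^2\theta}$ with $-1/2<\beta<1$, for which $R_\gamma=\max\gamma/\min\gamma$.*

For the test case $\gamma=1+0.05\cos4\theta$ of [14], we get $R_\gamma=7^{1/3}\approx1.913$.

## 3. The discrete velocity and its properties

In this section, we estimate one step of (2.2), for closed and open curves together, under an induction hypothesis.

### 3.1. The induction hypothesis

Quantities of the exact curve carry the subscript $Y$. Let $\mathbf u=\mathbf n_Y$ for closed curves. For open curves, add a tangential component, affine in $\rho$, which makes $\mathbf u$ horizontal at both ends. Then $(\rho,d)\mapsto Y+d\,\mathbf u$ defines coordinates near $\Gamma(t)$, in which the substrate is given by $\rho=0,1$. Denote the second coordinate function by $\mathcal R(\cdot,t)$.

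Set $\lambda=h^2/\tau$ and $\delta=\tau^{1/10}$. Put $\varpi=1$ in Theorem 2.1, and $\varpi=e^{-ct_m}$, with the decay rate of $Y$, in Theorem 2.2. Let $\mathbf a=\mathbf n-\alpha(\gamma'/\gamma)\mathbf t$ and $b=\det G/\gamma$. Then $G\mathbf a=b\,\mathbf n$, and (2.3) with $z=\mathbf a$ gives
$$
b>g/2,\qquad\vartheta:=\max|1-g/b|<1. \tag{3.1}
$$
Write $H=\max\ell_j$ and $\omega_j=|\omega_j|\bar{\mathbf n}_j$, with $\bar{\mathbf n}_j=\mathbf n(\bar\theta_j)$ and $\bar{\mathbf t}_j=\mathbf t(\bar\theta_j)$. Define
$$
\nu_j=-\frac{g(\{\theta\}_j)[\theta]_j}{\{\ell\}_j},\qquad q_j=\frac{\ell_j}{h\,g(\theta_j)^{1/3}},\qquad y_j=\log\frac{\ell_j\gamma(\theta_j)^\alpha}{h},
$$
$$
S=h^{-1/2}\big|[y]\big|_2,\qquad D=\|\mu_s\|^2+\langle V,V\rangle,\qquad\mathcal D=D+\tau\|V\|_1^2. \tag{3.2}
$$

Given a large number $M$, we call $\Gamma^m$ *regular* if $X_j=(Y+d_j\mathbf u)(\rho_j,t_m)$ for an increasing partition $(\rho_j)$ of $\mathbb I$, and
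$$
\big|[\log\ell]\big|_2^2\le Mh,\qquad\|d\|_1^2\le M\tau,\qquad\|d\|_{W^{1,\infty}}\le\delta,\qquad\max_j|\nu_j-\mu_Y(\rho_j)|\le\delta. \tag{3.3}
$$

The constants $c$, $C$ and those in $O(\cdot)$ are **independent of $M$**, whereas $C_M$ and $O_M(\cdot)$ may depend on it. We fix $M$ first and $\lambda_0,\tau_0$ last. Thus $C_M$ times a positive power of $\lambda$ or $\tau$ is as small as we wish. The letter $\varepsilon$ denotes a small number fixed before $\lambda_0$ and $\tau_0$.

The polygon $\Gamma^0$ is regular. A regular polygon is embedded, has length between $c$ and $C$, and satisfies
$$
H\le C_Mh\le\tau^{1/2},\qquad|[\log\ell]_j|\le\delta,\qquad|[\theta]_j|\le C\{\ell\}_j,\qquad\theta_j=\theta_Y(\rho_j)+O(\delta). \tag{3.4}
$$
A closed regular polygon has two nearly orthogonal normals, and an open one is transversal to the substrate. Hence admissible fields obey
$$
\|\boldsymbol\psi\|_\infty\le C\|\boldsymbol\psi_s\|+C\max_j|\boldsymbol\psi_j\cdot\bar{\mathbf n}_j|. \tag{3.5}
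$$
Testing the homogeneous version of (2.2) with $(\mu,V)$ gives $V_s=0$ and $\mu_s=0$. Then $V=0$ by (2.2a) and (3.5), and $\mu=0$ by (2.2b). So the step from a regular polygon is uniquely solvable. In the rest of this section $\Gamma^m$ is regular.

### 3.2. The tangential motion

The following expansion is proved in Appendix A.

**Lemma 3.1 (The tangential force).** *At interior nodes,*
$$
[\xi]=-(\nu+O(H^2))\,\omega+f\,\bar{\mathbf t},\qquad
f=\tfrac14g(\{\theta\})[\theta]^2\Big([\log q]+O\big(|[\log q]|^3+|[\theta]|^3\big)\Big). \tag{3.6}
$$

Decompose $V_j=v_j\mathbf a(\bar\theta_j)+(w_j+w_j^\partial)\bar{\mathbf t}_j$, so that $v_j=V_j\cdot\bar{\mathbf n}_j$. Here $w^\partial=0$ for closed curves. For open curves, $w^\partial$ is affine in $s$ and is chosen so that $w_0=w_N=0$. Set
$$
\mathbf w_j=w_j\bar{\mathbf t}_j,\qquad U=V-\mathbf w,\qquad I=\sum_jf_jw_j.
$$
By (3.4), $\|v\|_1+\|w\|_1\le C\|V\|_1$. By (3.3) and (3.6),
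$$
|f|_2\le C_Mh^{5/2},\qquad|f|_1\le C_Mh^2,\qquad|I|\le C_M\lambda\tau\|V\|_1. \tag{3.7}
$$
The next lemma is an anisotropic form of the normal–tangential estimates in [2, 12].

**Lemma 3.2 (Splitting of the velocity).** *With a constant $C_0$ independent of $\varepsilon$,*
$$
\|U\|_\infty\le C\big(D^{1/2}+D^{1/8}\|V\|_1^{3/4}\big),\qquad\|V\|_1^2\le C(\|V_s\|^2+D), \tag{3.8}
$$
$$
\Xi:=\|V\|_\infty^2+\|V_s-v_s\mathbf a\|^2\le C_0\tau^{-1}I+\varepsilon\|V\|_1^2+C_\varepsilon D. \tag{3.9}
$$

*Proof.* Taking $\varphi=v$ in (2.2a) gives $\|v\|^2\le CD^{1/2}\|v\|_1$. Also $\|v\|_\infty^2\le C\|v\|\|v\|_1$ and $|w^\partial|\le CD^{1/2}$. This proves the first bound in (3.8), and the second follows from (3.5).

On each edge, $U_s=v_s\mathbf a+O(\|U\|_\infty)$. Hence $\Xi\le C(\|U\|_\infty^2+\|w\|_1^2)$. Testing (2.2b) with $\mathbf w$ gives $\tau(GV_s,\mathbf w_s)=I$. Therefore, by (3.5),
$$
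c\|w\|_1^2\le(G\mathbf w_s,\mathbf w_s)=\tau^{-1}I-(bv_s,\mathbf n\cdot\mathbf w_s)+O(\|U\|_\infty\|w\|_1).
$$
By (3.3), (3.4) and (A.1), on edge $j$ we have
$$
\mathbf n\cdot\mathbf w_s=\frac{w_j\sin(\bar\theta_j-\theta_j)+w_{j-1}\sin(\theta_j-\bar\theta_{j-1})}{\ell_j}
=-\kappa_Y(\rho_j)\frac{w_j+w_{j-1}}2+O(\delta\|w\|_\infty).
$$
This includes the end edges, because $w_0=w_N=0$. Replace $b\kappa_Y$ by the interpolant of $b(\theta_Y)\kappa_Y$, which is uniformly Lipschitz, and integrate by parts. We get
$$
|(bv_s,\mathbf n\cdot\mathbf w_s)|\le C(\|U\|_\infty+\delta\|V\|_1)\|w\|_1.
$$
Young's inequality and (3.8) now give (3.9). ∎

### 3.3. One time step

A hat denotes quantities of the inscribed polygon with nodes $Y(\rho_j,t_m)$. For admissible $\boldsymbol\psi$,
$$
\sum_j\mu_Y\hat\omega_j\cdot\boldsymbol\psi_j=\sum_j\xi(\hat\theta_j)\cdot(\boldsymbol\psi_j-\boldsymbol\psi_{j-1})+\langle Y_t,\boldsymbol\psi\rangle+O(H^2\|\boldsymbol\psi\|_1). \tag{3.10}
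$$
To see this, test $\mu\mathbf n=-\xi_s$ with $\boldsymbol\psi$, taken piecewise linear in $\rho$, and use (1.2). The mean of $\xi(\theta_Y)$ over a cell is $\xi(\hat\theta_j)+O(H^2)$, and the left side of (3.10) is a trapezoidal rule.

Set $o_j=\omega_j\cdot\mathbf u(\rho_j)=|\omega_j|(1+O(\delta))$, $(\varphi,\psi)_o=\sum_jo_j\varphi_j\psi_j$ and $\tilde\mu_j=\mu_j-\mu_Y(\rho_j)$. Define
$$
\mathcal Q(d,\psi)=\int_{\Gamma(t_m)}\Big(g\,\big(\mathbf n_Y\cdot(d\mathbf u)_s\big)\big(\mathbf n_Y\cdot(\psi\mathbf u)_s\big)-\mu_Y\,\psi\mathbf u\cdot J(d\mathbf u)_s\Big)ds, \tag{3.11}
$$
where nodal functions are piecewise linear in $\rho$. The integrand equals $gd_s\psi_s+c_1(d\psi)_s+c_2d\psi$ with smooth $c_1,c_2$, so
$$
\mathcal Q(d,\psi)=(gd_s,\psi_s)+O\big(\|d\|_\infty\|\psi\|_\infty+\delta\|d\|_1\|\psi\|_1\big). \tag{3.12}
$$
Subtract (3.10) from (2.2b) with $\boldsymbol\psi_j=\psi_j\mathbf u(\rho_j)$, and linearize $\xi(\theta_j)-\xi(\hat\theta_j)$ using $\xi'=g\mathbf n$. Since $\omega$ is linear in the nodes, we obtain
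$$
(\tilde\mu,\psi)_o=\mathcal Q(d,\psi)+(Z,(\psi\mathbf u)_s)+\langle V-Y_t,\psi\mathbf u\rangle+O\big((\tau+\delta\|d\|_1)\|\psi\|_1\big). \tag{3.13}
$$

**Lemma 3.3 (One step).** *Let $\mathcal D\le M$. Then $\Gamma^{m+1}$ is again a graph over an increasing partition, and*
$$
\|\tilde\mu\|_\infty\le C_M\tau^{1/8},\quad\|Z\|_\infty+\|d^+\|_{W^{1,\infty}}\le C_M\tau^{1/3},\quad|\nu_j^+-\mu_Y(\rho_j^+,t_{m+1})|\le\tfrac{1+\vartheta}2\,\delta. \tag{3.14}
$$
*Moreover, with $\dot d=(d^+-d)/\tau$,*
$$
[y^+]=[y]-f/\gamma(\bar\theta)+O(\{\ell|Z|\}), \tag{3.15}
$$
$$
\dot d_j=\mathbf n_Y\cdot(V_j-Y_t)+O\big(\tau(1+|V_j|^2)+(\varpi+|V_j|)|d_j|\big), \tag{3.16}
$$
$$
\dot d_s=\mathbf n\cdot V_s+O(1+\|V\|_\infty+\delta|V_s|). \tag{3.17}
$$

*Proof.* In (3.13), take a hat function $\psi$ of height one, supported on an arbitrary arc of length about $\tau^{1/4}$ and vanishing at the contact points. Then $\|\psi\|_1\le C\tau^{-1/8}$ and $(1,\psi)_o\ge c\tau^{1/4}$. Since $\|d\|_1+\|Z\|\le C_M\tau^{1/2}$, a weighted mean of $\tilde\mu$ over the arc is $O_M(\tau^{1/8})$. So is its oscillation there, because $\|\tilde\mu_s\|\le C_M$. This proves the first bound in (3.14).

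By (2.2b) and (3.6),
$$
[Z]=(\nu-\mu+O(H^2))\,\omega-f\bar{\mathbf t}=O(\{\ell\}).
$$
An edge function with jumps $O(\{\ell\})$ stays above half its maximum on an arc of proportional length, unless that maximum is $O(H)$. If its $L^2$ norm is $O_M(\tau^{1/2})$, its maximum is therefore $O_M(\tau^{1/3})$. This bounds $Z$.

The new edge vector is $\ell(\mathbf t+G^{-1}Z)$, so the order of the projected nodes is preserved. The increments $\theta^+-\theta$ and $y^+-y$ are smooth functions of $(\theta,Z)$ vanishing at $Z=0$. Their linear parts are, respectively,
$$
\mathbf n\cdot G^{-1}Z\qquad\text{and}\qquad\Big(\mathbf t+\alpha\frac{\gamma'}\gamma\mathbf n\Big)\cdot G^{-1}Z=\frac{\mathbf t\cdot Z}\gamma.
$$
The jump of either increment equals its linear part at $(\bar\theta,[Z])$, up to $O(\{\ell|Z|\})$. For $y$ this is (3.15). For $\theta$, since $\mathbf n\cdot G^{-1}\mathbf n=1/b$, it gives
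$$
\nu^+=\nu-(g/b)(\nu-\mu)+O_M(\tau^{1/3}).
$$
The last bound in (3.14) now follows from (3.1). Consequently $\theta^+_j-\theta_Y(\rho_j^+,t_{m+1})$ has jumps $O(\{\ell\})$. Its $L^2$ norm is $O_M(\tau^{1/2})$, so it is uniformly $O_M(\tau^{1/3})$. Together with $\|d^+\|_\infty\le C_M\tau^{1/2}$, this bounds $d^+$ in $W^{1,\infty}$.

Finally, $\nabla\mathcal R=\mathbf n_Y$ and $\mathcal R_t=-Y_t\cdot\mathbf n_Y$ on $\Gamma(t)$, and $\nabla\mathcal R_t=O(\varpi)$. Hence (3.16) and (3.17) follow from
$$
\dot d_j=\int_0^1(V_j\cdot\nabla\mathcal R+\mathcal R_t)(X_j+r\tau V_j,t_m+r\tau)\,dr.\qquad∎
$$

### 3.4. Bounds for the velocity and the mesh

Let $P=(bv_s,v_s)$ and $\mathcal L=D+\tau P$, so that $D\le\mathcal L\le C\mathcal D$.

**Lemma 3.4 (Evolution of the dissipation rate).** *We have $\mathcal D^0\le C$. If $\Gamma^{m-1}$ and $\Gamma^m$ are regular and $\mathcal D^{m-1}\le M$, then, with a fixed constant $C_1>0$,*
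$$
\mathcal L-\mathcal L^-+c\tau\big(\|V\|_1^2+\|V^-\|_1^2\big)\le C\tau(D+D^-)+C_1(I+I^-). \tag{3.18}
$$
*In particular, by (3.7),*
$$
\mathcal L-\mathcal L^-+c\tau\|V\|_1^2\le C\tau(D+D^-)+C_M\lambda^2\tau. \tag{3.19}
$$

*Proof.* Testing (2.2) with $(\mu,V)$ gives
$$
D+\tau(GV_s,V_s)=-(\xi,V_s). \tag{3.20}
$$
For $m=0$, the right side is at most $CD^{1/2}+C\tau\|V\|_1$ by (3.10) and (2.2a). With (3.8), this gives $\mathcal D^0\le C$.

For $m\ge1$, test (2.2b) at the levels $m$ and $m-1$ with $V$, subtract, and use (2.2a) with $\varphi=\mu-\mu^-$:
$$
(\mu_s,(\mu-\mu^-)_s)+\langle V,V-V^-\rangle+(\xi-\xi^-+Z-Z^-,V_s)=\sum_j\mu_j^-(\omega_j-\omega_j^-)\cdot V_j.
$$
As $\mu^-$ is bounded by (3.14), the right side is $O(\tau\|V^-\|_1\|V\|_\infty)$.

At level $m-1$, (2.2a) says that $[\mu_s^-]_j=V_j^-\cdot\omega_j^-$ at every node, with $\mu_s^-=0$ beyond the contact points. Summation by parts gives
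$$
\int(\mu^-_s)^4ds=-\sum_j\mu_j^-[(\mu_s^-)^3]_j\le C\|V^-\|_\infty\|\mu_s^-\|_{L^4}^2,
$$
so $\|\mu_s^-\|_{L^4}^2\le C\|V^-\|_\infty$. Since $\ell^-/\ell=1+O(\tau|V_s^-|)$, the first two terms on the left add up to at least
$$
\tfrac12(D-D^-)-C\tau\|V^-\|_1\|V^-\|_\infty.
$$

Next, $\xi-\xi^-+Z-Z^-$ differs in $L^2$ from $\tau(bv_s-(b-g)v_s^-)\mathbf n$ by at most $C\tau((\Xi+\Xi^-)^{1/2}+\delta\|V^-\|_1)$. By (3.1), the third term is therefore at least
$$
\tfrac\tau2(P-P^-)+\tfrac{1-\vartheta}2\tau(P+P^-)-C\tau\big((\Xi+\Xi^-)^{1/2}+\delta\|V^-\|_1\big)\big(\|V\|_1+\|V^-\|_1\big).
$$
Since $\|V\|_1^2\le C(P+\Xi)$, Young's inequality yields
$$
\mathcal L-\mathcal L^-+c\tau(\|V\|_1^2+\|V^-\|_1^2)\le C\tau(\Xi+\Xi^-).
$$
Inserting (3.9) with a small $\varepsilon$ proves (3.18). ∎

From (3.15) and (3.7) we get
$$
\big|[y^+]\big|_1\le\big|[y]\big|_1+C_Mh^2+C\tau\|V\|_1,\qquad S^+\le S+C_Mh^2+C(H/h)^{1/2}\tau\|V\|_1. \tag{3.21}
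$$
As $[y]=[\log\ell]+O(\{\ell\})$, the first inequality controls the mesh ratio, and the second then controls $S$. Thus
$$
\sum_{l\le m}\big(C_Mh^2+\tau\|V^l\|_1\big)\le C\quad\Longrightarrow\quad R^{m+1}+S^{m+1}\le C. \tag{3.22}
$$
A bound $R^m+S^m\le C$ implies $|[\log\ell]|_2^2\le Ch$.

## 4. Error estimates on finite time intervals

In this section, we derive an equation for $d$, estimate $d$ in a weak norm and then in the maximum norm, and prove Theorem 2.1.

### 4.1. The error equation

Let $\Gamma^m$ be regular and $\mathcal D\le M$. Taylor expansion gives $\hat\omega_j=\{\hat\ell\}_j\mathbf n_Y+O(|[\hat\ell^2]_j|+\{\ell\}_j^3)$, with $\hat\ell=0$ beyond the contact points. Since $|[\ell^2]|_1\le C_Mh^2\le\tau$, we have
$$
\sum_j\big(|\omega_j-\{\hat\ell\}_j\mathbf n_Y|+|o_j-\{\hat\ell\}_j|\big)\le C(\tau+\|d\|_1).
$$
As in (3.10), the exact solution satisfies (2.2a) on the inscribed polygon up to $O(\tau\|\varphi\|_1)$. Subtract this relation from (2.2a), and use (3.16) and $|Y_t|+|\partial_s\mu_Y|\le C\varpi$. The result is
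$$
(\dot d,\varphi)_o+(\tilde\mu_s,\varphi_s)=O(r\|\varphi\|_1),\qquad r:=\tau(1+\|V\|_\infty^2)+(\varpi+\|V\|_\infty)\|d\|_1. \tag{4.1}
$$

Let $\bar\psi=(\psi,1)_o/(1,1)_o$ and $\Pi\psi=\psi-\bar\psi$. Let $\mathcal N\psi$ be the nodal function of mean zero with $((\mathcal N\psi)_s,\varphi_s)=(\Pi\psi,\varphi)_o$ for all $\varphi$. Define the inner product
$$
(\varphi,\psi)_*=((\mathcal N\varphi)_s,(\mathcal N\psi)_s)+\langle\mathbf u\Pi\varphi,\mathbf u\Pi\psi\rangle+\bar\varphi\bar\psi. \tag{4.2}
$$
From $(\Pi\psi,\psi)_o=((\mathcal N\psi)_s,\psi_s)$ we get
$$
\|\psi\|^2\le C\|\psi\|_*\|\psi\|_1,\qquad c\|\psi\|_*\le\|\psi\|_\infty\le C\|\psi\|_*^{1/4}\|\psi\|_1^{3/4}. \tag{4.3}
$$
On edge $j$, $(\mathcal N\psi)_s$ equals $-\sum_{i<j}o_i(\Pi\psi)_i$, minus its mean in the closed case. Moreover, $|o^+-o|_1+\|\ell^+/\ell-1\|\le C\tau(\varpi+\|V\|_1)$. So the norm at the next level satisfies
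$$
\|\psi\|_{*,+}\le\|\psi\|_*+C\tau(\varpi+\|V\|_1)\|\psi\|_\infty. \tag{4.4}
$$

Take $\varphi=\mathcal N\psi$ in (4.1), and replace $\psi$ by $\Pi\psi$ in (3.13). The mean of $\dot d$ is $O(r)$, by (4.1) with $\varphi=1$. At the contact points, $V-Y_t=\dot d\,\mathbf u+O(r)$ by (3.16), because these vectors are horizontal. We obtain the error equation
$$
(\dot d,\psi)_*+\mathcal Q(d,\Pi\psi)+(Z,(\mathbf u\Pi\psi)_s)=O\big(r\|\psi\|_*+(\tau+\delta\|d\|_1)\|\psi\|_1\big). \tag{4.5}
$$

### 4.2. Stability

In this subsection the levels $m_0\le m<n$ are regular, $t_n-t_{m_0}\le T_0$, and
$$
\mathcal D^m\le B,\qquad\sum_{m_0\le m<n}\tau\|V^m\|_1^2\le B, \tag{4.6}
$$
with $B\le M$. Constants may depend on $B$ and $T_0$. Put $a=\tau+\|d^{m_0}\|_1$ and $\Upsilon=1+\|V\|_\infty^2+\|V\|_1^{8/5}$.

By (3.7) and (3.9), $\Xi\le\varepsilon\|V\|_1^2+C_\varepsilon$. Hence $\sum\tau\Upsilon\le\varepsilon B+C_\varepsilon\Delta^{1/5}$ over steps of total length $\Delta\le1$. This sum is therefore uniformly small for small $\Delta$, in particular for a single step. From (4.3) and (4.4),
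$$
\|\psi\|_{*,+}^2\le(1+C_\varepsilon\tau\Upsilon)\|\psi\|_*^2+\varepsilon\tau\|\psi\|_1^2. \tag{4.7}
$$

**Proposition 4.1 (Weak norm).** *We have*
$$
\max_{m_0\le m\le n}\|d^m\|_*^2+\sum_{m=m_0}^n\tau\|d^m\|_1^2\le Ca^2. \tag{4.8}
$$

*Proof.* By (3.17), $\|d^+-d\|_1+\|Z\|\le C\tau(1+\|V\|_1)$. So (4.5) with $\psi=d^+$ gives
$$
\frac{\|d^+\|_*^2-\|d\|_*^2}{2\tau}+\mathcal Q(d^+,\Pi d^+)\le Cr\|d^+\|_*+C\big(\tau(1+\|V\|_1)+\delta\|d^+\|_1\big)\|d^+\|_1. \tag{4.9}
$$
Here $r\le C\Upsilon^{1/2}(\tau(1+\|V\|_1)+\|d^+\|_1)$. By (3.12) and (4.3), $\mathcal Q(d^+,\Pi d^+)\ge c\|d^+\|_1^2-C\|d^+\|_*^2$. Using (4.7) and the smallness of $\tau\Upsilon$, we find
$$
\|d^+\|_{*,+}^2+c\tau\|d^+\|_1^2\le(1+C\tau\Upsilon)\|d\|_*^2+C\tau^3(1+\|V\|_1^2).
$$
Gronwall's inequality gives (4.8). ∎

The next estimate is used only after $M$ has been fixed, so its constants may depend on $M$. The proof freezes the coefficients, in the manner of Campanato.

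**Proposition 4.2 (Maximum norm).** *If $\Gamma^n$ is also regular, then $\|d^n\|_\infty\le Ca$.*

*Proof.* By (3.9) and (3.17), $\|V\|_\infty+\|V_s-\dot d_s\mathbf a\|\le\varepsilon\|V\|_1+C_\varepsilon$. Therefore
$$
\|V\|_1\le C(1+\|\dot d\|_1),\qquad\|Z-b(d^+-d)_s\mathbf n\|\le\varepsilon\|d^+-d\|_1+C_\varepsilon\tau.
$$
Insert this and (3.12) into (4.5). In the term where the derivative falls on $\mathbf u$, replace the coefficient by its smooth counterpart and integrate by parts. Since $\|d^m\|_\infty\le\varepsilon\|d^m\|_1+C_\varepsilon a$ by (4.3) and (4.8), we obtain, with $E=\|d\|_1+\|d^+\|_1$,
$$
(\dot d,\psi)_*+(gd_s+b(d^+-d)_s,\psi_s)=O\big(\Upsilon^{1/2}(a+E)\|\psi\|_*+(\varepsilon E+C_\varepsilon a)\|\psi\|_1\big). \tag{4.10}
$$

For $t_n-t_m\le\Delta$, the edge functions $\theta^m-\theta^n$ and $\log(\ell^m/\ell^n)$ are $O(\Delta^{1/2})$ in $L^2$ by (4.6). Their jumps are $O(h^{1/2})$ in $|\cdot|_2$ by (3.3), so these functions are uniformly $O(\Delta^{1/4})$. Choose $\Delta=\Delta(\varepsilon)$ so small that $\sum\tau\Upsilon\le\varepsilon^2$ over these steps, and that (4.10) remains true with its second term evaluated on $\Gamma^n$. We use this frozen version, and set $|\psi|_g^2=(g\psi_s,\psi_s)$ on $\Gamma^n$.

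Let $m_0\le i<n$ with $\Delta_i=t_n-t_i\le\Delta$. Consider two sequences $u^m$, $i\le m\le n$, with $u^i=d^i$: the constant one, and the solution of (4.10) with zero right side. Test the equation for $\phi=d-u$ with $\phi^+$. By (3.1) and $\phi^i=0$, every partial sum satisfies
$$
\sum(g\phi_s+b(\phi^+-\phi)_s,\phi_s^+)\ge(1-\vartheta)\sum(b\phi^+_s,\phi^+_s).
$$
With (4.7) and the Cauchy–Schwarz inequality, this gives
$$
\max_m\|\phi^m\|_*^2+\sum_m\tau\|\phi^m\|_1^2\le C\varepsilon^2\sum_{m=i}^n\tau\|d^m\|_1^2+C_\varepsilon\Delta_ia^2,
$$
with the additional term $C\Delta_i\|d^i\|_1^2$ for the constant sequence. The constant sequence thus yields
$$
\max_m\|d^m-d^i\|_*^2+\sum_m\tau\|d^m\|_1^2\le\Delta_i\big(C|d^i|_g^2+C_\varepsilon a^2\big). \tag{4.11}
$$
The second sequence then satisfies $\sum\tau\|d^m-u^m\|_1^2\le\Delta_i(C\varepsilon^2|d^i|_g^2+C_\varepsilon a^2)$. Testing its equation with $u^+-u$ and using $b>g/2$ shows that $|u^m|_g$ is nonincreasing. Hence there is $i'\le n$ with $\Delta_{i'}\le\Delta_i/2$ and
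$$
|d^{i'}|_g\le(1+C\varepsilon)|d^i|_g+C_\varepsilon a,\qquad\|d^{i'}-d^i\|_\infty\le C_\varepsilon\Delta_i^{1/8}(|d^i|_g+a).
$$
The second bound follows from (4.3) and (4.11).

Fix $\varepsilon$ with $1+C\varepsilon<2^{1/8}$. There is a starting index $i$ with $\Delta_i\le\Delta$ and $\|d^i\|_1\le Ca$: take $i=m_0$ if $t_n-t_{m_0}\le\Delta$, and use (4.8) otherwise. Iterate $i\mapsto i'$ until $n$ is reached. The increments in $L^\infty$ are bounded by $Ca$ times the terms of a convergent geometric series. ∎

### 4.3. Proof of Theorem 2.1

(i) Suppose that $\Gamma^0,\dots,\Gamma^m$ are regular, that $\mathcal D^l\le M$ for $l<m$, and that $t_{m+1}\le T$. Gronwall's inequality applied to (3.19) gives
$$
\mathcal D^m+\sum_{l\le m}\tau\|V^l\|_1^2\le C.
$$
Then (3.22) gives $|[\log\ell^{m+1}]|_2^2\le Ch$, and (4.8) with $d^0=0$ gives $\|d^{m+1}\|_1^2\le C\tau$. These constants do not depend on $M$, so we may fix $M$ larger than all of them. By (3.14), $\Gamma^{m+1}$ is regular, which closes the induction. By Proposition 4.2, each $\Gamma^m$ is a graph over $\Gamma(t_m)$ of height $O(\|d\|_\infty+H^2)=O(\tau+h^2)$.

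(ii) Let the constants depend on $\lambda_0$ and $R$. The smallness of $\lambda$ was used only to estimate $H$, $f$, $I$ and $[\ell^2]$. We now have instead
$$
H^2\le C\tau,\qquad h^{-1/2}|f|_2+\big|[\ell^2]\big|_1\le C\tau(1+S).
$$
Hence $|I|\le C\tau(1+S)\|V\|_1$ and $S^+\le S+C\tau(1+S+\|V\|_1)$. By (3.18) and Gronwall's inequality, $\mathcal L+S^2$ and $\sum\tau\|V\|_1^2$ are bounded independently of $M$. The rest of the argument in (i) is unchanged. ∎

## 5. Long-time behavior

In this section, we prove Theorems 2.2 and 2.3 for closed curves. We keep the contact point terms, so that the proofs also serve in Section 6. Constants no longer depend on a final time. A polygon is called regular if (3.3) holds for some translate of $Y$.

### 5.1. Energy dissipation near the equilibrium

Let $\mathcal Q_\infty$ be the form (3.11) on $\Gamma_\infty$. It is the second variation of $W-\mu_\infty A$. Let $\mathcal T$ be the space of functions $\mathbf c\cdot\mathbf n$ generated by translations, and let $|d|_{\mathcal T}$ be the distance from $d$ to $\mathcal T$ in $H^1(\Gamma_\infty)$. The following is a version of Minkowski's inequality.

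**Lemma 5.1 (Coercivity).** *For $d\in H^1(\Gamma_\infty)$, we have $\mathcal Q_\infty(d,d)\ge c|d|_{\mathcal T}^2-C\big(\int d\,ds\big)^2$.*

*Proof.* With $\theta$ as the variable, $\mathcal Q_\infty(d,d)=\mu_\infty\int(d'^2-d^2)\,d\theta$. This form has exactly one negative direction, and its kernel is $\mathcal T$. The function $p=\xi\cdot\mathbf t$ satisfies $p''+p=g$. Hence
$$
\mathcal Q_\infty(d,p)=-\mu_\infty^2\int d\,ds,\qquad\mathcal Q_\infty(p,p)=-\mu_\infty^2W(\Gamma_\infty)<0.
$$
So $\mathcal Q_\infty$ is nonnegative on functions of mean zero, and vanishes there only on $\mathcal T$. By compactness it is coercive there modulo $\mathcal T$. For general $d$, subtract a multiple of $p$. ∎

Define the isoperimetric deficit $\mathcal E=W-W(\Gamma_\infty)\big(A/A(\Gamma_\infty)\big)^{1/2}$.

**Lemma 5.2 (Decay of the deficit).** *There is $T_1$, independent of $M$, such that for $t_m\ge T_1$, regular $\Gamma^m$ and $\mathcal D\le M$,*
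$$
0\le\mathcal E^+\le\mathcal E-c\tau\mathcal D,\qquad\mathcal E\le C(\mathcal D+H^2). \tag{5.1}
$$

*Proof.* Taylor expansion, (3.20), (2.3) and (3.8) give
$$
W^+-W=\tau(\xi,V_s)+\tfrac{\tau^2}2(g\,\mathbf n\cdot V_s,\mathbf n\cdot V_s)+O(\delta\tau^2\|V_s\|^2)\le-c\tau\mathcal D.
$$
The area is $\mathcal A(X,X)$, where $\mathcal A(\boldsymbol\varphi,\boldsymbol\psi)=\frac12(\boldsymbol\varphi,J\boldsymbol\psi_s)$ is symmetric and independent of the metric. By (2.2a) with $\varphi=1$, at every step
$$
A^+-A=\tau^2\mathcal A(V,V). \tag{5.2}
$$
For large $T_1$ the polygon is convex, because $\nu>0$. Since $w_{j-1}w_j\ge-\frac14(w_j-w_{j-1})^2$, we get
$$
2\mathcal A(\mathbf w,\mathbf w)=\sum_jw_{j-1}w_j\sin(\bar\theta_{j-1}-\bar\theta_j)\ge-CH^2\|V\|_1^2.
$$
Also $\mathcal A(V,V)-\mathcal A(\mathbf w,\mathbf w)=\mathcal A(U,V+\mathbf w)=O(\|U\|_\infty\|V\|_1)$. By (3.8), $A^+-A\ge-\varepsilon\tau\mathcal D$, and so $\mathcal E^+\le\mathcal E-c\tau\mathcal D$.

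Let $\widetilde Y$ be the translated and dilated copy of $Y_\infty$ with the same area and centroid as $\Gamma^m$, and let $\mu'$ be its weighted curvature. With $\mathbf u$ the field of $\Gamma_\infty$, write the whole polygon as $\widetilde Y+\phi\mathbf u$. Then $\|\phi\|_{W^{1,\infty}}\le C(\delta+\varpi)$. The function $\Phi(r)=(W-\mu'A)(\widetilde Y+r\phi\mathbf u)$ satisfies $\Phi'(0)=0$ and
$$
\Phi''(r)=\mathcal Q_\infty(\phi,\phi)+O\big((\delta+\varpi)\|\phi\|_1^2\big),\qquad0\le r\le1.
$$
Equality of areas and centroids shows that $\int\phi\,ds$ and $\int\phi\,Y_\infty\,ds$ are $O((\delta+\varpi)\|\phi\|_1)$. The second functional is injective on $\mathcal T$, since $\int(\mathbf c\cdot\mathbf n)Y_\infty\,ds=A(\Gamma_\infty)\mathbf c$. By Lemma 5.1, $\Phi''(r)$ is therefore comparable to $\|\phi\|_1^2$ when $T_1$ is large. So are $\Phi'(1)$ and $\mathcal E=\Phi(1)-\Phi(0)$. The same argument gives $\mathcal E^+\ge0$.

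With $\boldsymbol\psi=\phi\mathbf u$ regarded as a function on $\Gamma^m$, we have $\Phi'(1)=(\xi,\boldsymbol\psi_s)-\mu'(\mathbf n,\boldsymbol\psi)$. Testing (2.2b) with the interpolant of $\boldsymbol\psi$ gives
$$
\Phi'(1)=(\mu_0-\mu')(\mathbf n,\boldsymbol\psi)+O\big((\mathcal D^{1/2}+H)\|\phi\|_1\big),
$$
where $\mu_0$ is a nodal value of $\mu$. Here $\mu_0-\mu'=O(\delta+\varpi)$, and $(\mathbf n,\boldsymbol\psi)=O(\|\phi\|_1^2)$ by equality of areas. Thus $\|\phi\|_1\le C(\mathcal D^{1/2}+H)$, which completes the proof. ∎

**Remark 5.1.** For an exact solution converging smoothly to $\Gamma_\infty$, the last two paragraphs apply with $H=0$ and $Z=0$, and give $c\|\phi\|_1^2\le\mathcal E\le-C\dot{\mathcal E}$. By interpolation, all derivatives of $\phi$, and hence of the normal velocity, decay exponentially. So the hypothesis of Theorem 2.2 holds if $\Gamma(t)$ is parametrized as a graph over $\Gamma_\infty$ for large $t$.

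### 5.2. Uniform regularity of the mesh

Let $c_0=\mu_\infty^2/8$. Since $\nu=\mu_\infty+O(\delta+\varpi)$, Lemma 3.1 gives
$$
\sum_j\big|f_j-c_0h^2g(\bar\theta_j)^{-1/3}[q^2]_j\big|\le C_Mh^2(\delta+\varpi). \tag{5.3}
$$
Thus the tangential force acts like a pressure gradient. Put $T_2=\lambda^{-1/4}$ and $T_3=T_2/\delta$.

**Lemma 5.3 (The mesh does not degenerate).** *Let $\Gamma^l$ be regular and $\mathcal D^l\le M$ for $l\le m$. Assume that $R^l+S^l\le C$ for $t_l\le T_2+1$, and that*
$$
\sum_{T_2\le t_l\le t_m}\pi_l\le B,\qquad\pi_l:=\tau\|V^l\|_1^2/\lambda.
$$
*Then $R^l+S^l\le C_B$ for $l\le m+1$, with $C_B$ independent of $M$.*

*Proof.* Let $t_l\ge T_2$, so that $C_M(\delta+\varpi)\le\varepsilon$. Consider the edge function
$$
\Sigma=\gamma g^{1/3}(y^+-y)+c_0h^2q^2,
$$
the analog of the total stress in [11]. By (3.15) and (5.3), $|[\Sigma]|_1\le C(\tau\|V\|_1+\varepsilon h^2)$. The arc length mean of $\Sigma$ is $c_0h^2Q+O(\tau\|V\|_1)$, where $Q$ is the arc length mean of $q^2$. Hence on every edge
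$$
\gamma g^{1/3}(y_j^+-y_j)=c_0h^2(Q-q_j^2)+O(\tau\|V\|_1+\varepsilon h^2). \tag{5.4}
$$
Note that $\tau\|V\|_1=h\pi_l^{1/2}\le\varepsilon h^2+\pi_l/\varepsilon$, that $y_j=\log q_j+O(1)$, and that $|y_j^+-y_j|\le1$.

By Jensen's inequality, $Q\ge ch\sum q_j^3\ge c(h\sum q_j)^3\ge c$. Fix $\varepsilon$ small. Whenever $y_j$ is below a fixed threshold, (5.4) gives $y_j^+-y_j\ge-C\pi_l$. Summing from the last crossing of this threshold, or from time $T_2$, we obtain $q_j\ge c_B$.

At least half of the edges have $q_j\le C$, and their total length is now at least $c_B$. Averaging (5.4) over them gives $h^2Q\le Ch^2+C_B\tau\|V\|_1$. Therefore
$$
y_j^+-y_j\le h^2(C_B-cq_j^2)+C_B\pi_l,
$$
and the same crossing argument gives $q_j\le C_B$. This bounds the mesh ratio.

Now $|[\theta]_j|$ is comparable to $h$. By (3.6), $f_j/\gamma(\bar\theta_j)=k_jh^2([y]_j+O(C_Bh))$ with $c_B\le k_j\le C_B$. So (3.15) yields
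$$
S^+\le(1-c_Bh^2)S+C_B(h^2+\pi_l),
$$
and $S\le C_B$. ∎

**Proposition 5.1 (Global a priori bounds).** *If $\Gamma^0,\dots,\Gamma^m$ are regular and $\mathcal D^l\le M$ for $l<m$, then*
$$
\mathcal D^m+\sum_{l\le m}\tau\|V^l\|_1^2+R^{m+1}+S^{m+1}\le C, \tag{5.5}
$$
*with $C$ independent of $m$ and $M$.*

*Proof.* On $[0,T_1+2]$ we use the bounds of Section 4.3. Later, (5.1) gives $\mathcal E^+\le(1-c\tau)\mathcal E+C\tau H^2$, and thus
$$
\sum_{l\le i<m}\tau\mathcal D^i\le Ce^{-ct_l}+C\max_{i\le l}(H^i)^2\le Ce^{-ct_l}+C_Mh^2. \tag{5.6}
$$
Sum (3.19) up to level $l$ from a starting time in $[t_l-2,t_l-1]$, and average over the starting time. For $l\le m$ this gives
$$
\mathcal L^l+\sum_{t_l-1<t_i\le t_l}\tau\|V^i\|_1^2\le Ce^{-ct_l}+C_M(h^2+\lambda^2). \tag{5.7}
$$
In particular $\mathcal D^m\le C\le M$, so (5.6) holds with $i=m$ included. All sums below are restricted to $l\le m$.

*Times up to $T_2+1$.* By (5.7) and $h^2\le\lambda$, the sum of $C_Mh^2+\tau\|V^l\|_1+\tau\|V^l\|_1^2$ over these times is at most $C+C_MT_2\lambda^{1/2}\le C$. So $R^l+S^l\le C$ by (3.22).

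*Times between $T_2$ and $T_3$.* Let $\mathcal M=h\sum_jq_j^3$ and $\boldsymbol\zeta=g^{-1/3}\mathbf t+(g^{-1/3})'\mathbf n$. Linearizing $\ell^3/g(\theta)$, we find
$$
\mathcal M^+-\mathcal M=3\tau(q^2\boldsymbol\zeta,V_s)+O_M(\delta\tau\|V\|_1).
$$
Write $V=\mathbf w+U$ and sum by parts. We have $|[q^2\boldsymbol\zeta]|_1\le C_M$. Since $\boldsymbol\zeta'$ is parallel to $\mathbf n$, we also have $[\boldsymbol\zeta]\cdot\bar{\mathbf t}=O(\{\ell\}^2)$. Hence
$$
\mathcal M^+-\mathcal M=-3\tau\sum_jg(\bar\theta_j)^{-1/3}[q^2]_jw_j+O_M\big(\tau(\|U\|_\infty+\delta\|V\|_1)\big).
$$
Comparison with (5.3) shows that $I$ is almost a time difference:
$$
I=-\frac{c_0\lambda}3(\mathcal M^+-\mathcal M)+O_M\Big(\lambda\tau\big(\|U\|_\infty+(\delta+\varpi)\|V\|_1\big)\Big). \tag{5.8}
$$
On a unit time interval near $t$, (5.6) and (5.7) give
$$
\sum\tau D\le Ce^{-ct}+C_M\lambda\tau,\qquad\sum\tau\|V\|_1^2\le Ce^{-ct}+C_M\lambda.
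$$
By (3.8) and Hölder's inequality, the remainders in (5.8) add up on this interval to at most $C_M\lambda(e^{-ct}+\lambda^{1/2}\delta)$. Their total is at most $C_M\lambda(e^{-cT_2}+\lambda^{1/4})\le\lambda$. Near time $T_2$ we have $\mathcal M\le C$ and $\mathcal L\le C\lambda$. Summing (3.18), and using $\mathcal M\ge0$ and (5.6), we obtain
$$
\sum_{T_2\le t_l\le T_3}\tau\|V^l\|_1^2\le C\lambda.
$$
Lemma 5.3 now gives $H^l\le Ch$ for $t_l\le T_3+\tau$.

*Times after $T_3$.* We have $e^{-cT_3}\le CT_3^{-10}\le Ch^2$. So the first inequality in (5.6) gives $\sum_{t_l>T_3}\tau\mathcal D^l\le Ch^2$. Since $\mathcal D\ge\tau\|V\|_1^2$, it follows that $\sum_{t_l>T_3}\tau\|V^l\|_1^2\le C\lambda$. A second application of Lemma 5.3 proves (5.5). ∎

### 5.3. Proof of Theorem 2.2

We argue by induction as in Section 4.3. Proposition 5.1 and (3.14) recover all hypotheses except $\|d\|_1^2\le M\tau$. They also give (4.6) with a fixed $B$. By (5.2) and (5.5),
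$$
|A(\Gamma^m)-A(\Gamma(0))|\le C\tau. \tag{5.9}
$$
We estimate $d$ on successive time intervals, translating $Y$ at the start of each. Large constants $T_0$, $T_4$, $B_0$ and $M$ will be chosen in this order.

Proposition 4.1 on $[0,T_4+1]$ provides a level $m_0$ with $t_{m_0}\ge T_4$ and $\|d^{m_0}\|_1\le B_0\tau$. Starting from any such level, put $a=\tau+\|d^{m_0}\|_1$. On $[t_{m_0},t_{m_0}+T_0]$, Proposition 4.1 gives
$$
\max\|d\|_*^2+\sum\tau\|d\|_1^2\le C_{T_0}a^2. \tag{5.10}
$$
So the induction continues through this interval if $M\ge C_{T_0}(1+B_0)^2$.

Let $\varepsilon_0=\delta+e^{-cT_4}+C_M\lambda^{1/2}$. By (5.7), $\sum\tau(\varpi+\|V\|_1)^2\le C_{T_0}\varepsilon_0^2$ on the interval. Sum (4.9), using (4.4) and (5.10), and replace $d^+$ by $d$ in $\mathcal Q$. This gives
$$
\sum\tau\,\mathcal Q(d,\Pi d)\le Ca^2+C_{T_0}(\varepsilon_0a^2+\tau a),
$$
where the first constant is independent of $T_0$. The areas of $\Gamma^m$ and of the inscribed polygon differ by $(d,1)_o+O(\|d\|_1^2)$. So (5.9) implies
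$$
|\bar d|+\Big|\int_{\Gamma_\infty}d\,ds\Big|\le C(\tau+\varepsilon_0\|d\|_1).
$$
Since $\mathcal Q-\mathcal Q_\infty=O(\varpi)$, Lemma 5.1 yields
$$
\sum\tau|d|_{\mathcal T}^2\le(C+C_{T_0}\varepsilon_0)a^2+C_{T_0}\tau^2.
$$
Hence at some level $m_1$ in the second half of the interval,
$$
|d|_{\mathcal T}^2\le(C/T_0+C_{T_0}\varepsilon_0)a^2+C_{T_0}\tau^2.
$$

Let $\mathbf c\cdot\mathbf n$ realize this distance. Then $|\mathbf c|\le C(\|d\|_*+|d|_{\mathcal T})\le C_{T_0}a$. Replace $Y$ by $Y+\mathbf c$. The new error $d'_j=\mathcal R(X_j-\mathbf c,t_{m_1})$ differs from $d-\mathbf c\cdot\mathbf n$ by $O(\varepsilon_0|\mathbf c|)$ in $H^1$. Choosing $T_0$ large and then $\varepsilon_0$ small, we get
$$
\|d'\|_1\le\tfrac12a+C_{T_0}\tau\le B_0\tau
$$
for large $B_0$. As $\mathbf c=O(\tau)$, the margins in (3.14) show that $\Gamma^{m_1}$ is regular for the new translate. So the argument can be restarted at $m_1$, and it continues for all time. Proposition 4.2 on each interval gives $\|d^m\|_\infty\le C\tau$. Together with (5.5) and (5.9), this proves the theorem. ∎

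### 5.4. Proof of Theorem 2.3

By (5.6), $V^m\to0$ and $\mu_s\to0$. By (5.5) and (3.3), the polygons lie, modulo translations, in a compact set of nondegenerate polygons. Every accumulation point is therefore stationary, with $[\xi]=-\mu\,\omega$ for a constant $\mu>0$.

If $\mathbf p_j$ is the midpoint of edge $j$, then $\omega=J[\mathbf p]$. So $\mathbf p_j=\mu^{-1}J\xi(\theta_j)+\text{const}$, which is the point with normal $\mathbf n(\theta_j)$ on a Wulff shape.

Moreover $f=0$ and $[\theta]\ne0$. Since $|[\log q]|\le C\delta$, Lemma 3.1 gives $[\log q]=O(h^3)$, and therefore $q_j=\Theta(1+O(h^2))$. Consecutive angles differ by $O(h)$, so the values $g(\theta_j)$ attain the extrema of $g$ up to $O(h^2)$. This gives the limit of the mesh ratio. If $\gamma$ is constant, (A.2) shows that $f=0$ implies $[\ell]=0$. ∎

## 6. Extension to solid-state dewetting

In this section, we complete the proofs of Theorems 2.2 and 2.3 for open curves. Sections 3 and 4 already include the contact points. The Winterbottom shape corresponds to $\theta\in[\theta_r,\theta_l]$, where $-\pi<\theta_r<0<\theta_l<\pi$ and Young's equation $\xi\cdot\mathbf e_1=0$ holds at both ends.

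**Lemma 6.1 (Coercivity at the Winterbottom shape).** *Lemma 5.1 holds with $\mathcal T=\operatorname{span}\{\sin\theta\}$.*

*Proof.* Write $d\mathbf u=d\mathbf n+\chi\mathbf t$. Since $\mathbf u$ is horizontal at the ends, $\chi=-d\cot\theta$ there. Using $(d\mathbf u)'=(d'+\chi)\mathbf n+(\chi'-d)\mathbf t$ in (3.11), we get
$$
\frac{\mathcal Q_\infty(d,d)}{\mu_\infty}=\int_{\theta_r}^{\theta_l}\big(d'^2-d^2+(d\chi)'\big)d\theta=\int_{\theta_r}^{\theta_l}(d'^2-d^2)\,d\theta-d^2\cot\theta\,\Big|_{\theta_r}^{\theta_l}.
$$
This is the form of a regular Sturm–Liouville problem with the boundary conditions $d'=d\cot\theta$. The function $\sin\theta$ is an eigenfunction with eigenvalue zero, and it has exactly one interior zero. By Sturm's oscillation theorem, zero is the second eigenvalue and is simple. So the form has exactly one negative direction, and its kernel is $\mathcal T$.

The function $p=\xi\cdot\mathbf t=\gamma-\sigma\cos\theta$ satisfies $p''+p=g$, and Young's equation says that it satisfies the boundary conditions. Also $W(\Gamma_\infty)=2\mu_\infty A(\Gamma_\infty)>0$. The rest of the proof of Lemma 5.1 now applies. ∎

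Apart from Lemma 5.1, Section 5 used closedness in three places.

(i) The form $\mathcal A$ remains symmetric on admissible fields, since $\boldsymbol\varphi\cdot J\boldsymbol\psi=0$ for horizontal vectors. The area is still $\mathcal A(X,X)$.

(ii) In Lemma 5.2 we dilate about a point of the substrate and match only the abscissa of the centroid. Then $\Phi'(0)=0$ by Young's equation. The functional $\int\phi\,Y_\infty\cdot\mathbf e_1\,ds$ is injective on $\mathcal T$, since its value at $\mathbf e_1\cdot\mathbf n$ is $A(\Gamma_\infty)$.

(iii) In Section 5.4 an extremum of $g$ may lie at $\theta_l$ or $\theta_r$. It is then attained up to $O(h)$.

The boundary terms in the summation by parts leading to (5.8) involve only $U$, and they are contained in its remainder. Theorems 2.2 and 2.3 thus hold for open curves. ∎

## 7. Conclusions

We proved optimal error bounds for the unmodified ES-PFEM, for anisotropic surface diffusion and for solid-state dewetting. For solutions that tend to an equilibrium, the shape error and the area loss are $O(\tau+h^2)$ for all time, and the mesh never degenerates. The edge lengths become asymptotically proportional to the cube root of the surface stiffness.

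The bounds without a mesh hypothesis require $h^2\le\lambda_0\tau$ with $\lambda_0$ depending on the solution, and the uniform error bound is modulo translations. We did not treat much smaller time steps, initial curves with corners, or surfaces in three dimensions.

## Appendix A. The expansion of the tangential force and its proof

We prove Lemma 3.1. Let $\phi=[\theta]/2$, and evaluate $\mathbf t,\mathbf n,g,g'$ at $\{\theta\}$. Then
$$
|\omega|\,\bar{\mathbf t}=\{\ell\}\cos\phi\;\mathbf t+\tfrac12[\ell]\sin\phi\;\mathbf n. \tag{A.1}
$$
Hence $|\omega|=\{\ell\}(1+O(\phi^2))$ and $\bar\theta=\{\theta\}+O(|\phi|\,|[\log\ell]|)$. Since $\xi'=g\mathbf n$,
$$
[\xi]\cdot\mathbf n=\int_{-\phi}^{\phi}g(\{\theta\}+x)\cos x\,dx=2g\phi+O(\phi^3),
$$
$$
[\xi]\cdot\mathbf t=-\int_{-\phi}^{\phi}g(\{\theta\}+x)\sin x\,dx=-\tfrac23g'\phi^3+O(\phi^5).
$$
So $[\xi]\cdot\omega/|\omega|^2=-\nu+O(H^2)$. For $f=[\xi]\cdot\bar{\mathbf t}$ we get
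$$
\frac{|\omega|}{\{\ell\}}f=\cos\phi\;[\xi]\cdot\mathbf t+\tanh\frac{[\log\ell]}2\,\sin\phi\;[\xi]\cdot\mathbf n. \tag{A.2}
$$
Therefore
$$
f=g\phi^2\Big([\log\ell]-\frac{2g'}{3g}\phi+O\big(|[\log\ell]|^3+|\phi|^3\big)\Big).
$$
Finally, $2\phi g'/g=[\log g]+O(\phi^3)$ and $[\log q]=[\log\ell]-\frac13[\log g]$. This gives (3.6). ∎
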